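\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\sl #2}\smallskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Duality for Multiplicative Unitaries\\ from the Interchange Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Doplicher, Pinzari and Roberts identifies a tensor
$C^*$--category generated by an ambidextrous Hilbert space with the minimal
representation category of a multiplicative unitary. We give a short proof in
which the embedding into Hilbert spaces, its tensor structure and the pentagon
equation all come from one instance of the interchange law. The companion
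theorem on simple $C^*$--algebras with an endomorphism follows, with one
hypothesis removed. An example shows that ambidexterity has to be understood as
an equality and not as an inclusion.
\end{abstract}

\section{Introduction}

A duality theory for abstract tensor $C^*$--categories has to explain where the
Hilbert spaces come from. Woronowicz's theorem \cite{W} takes them as given,
while Doplicher and Roberts \cite{DR} construct them from a permutation
symmetry and conjugates. Doplicher, Pinzari and Roberts \cite{DPR} found a
criterion that involves neither. It asks for a Hilbert space $K$ of arrows from
an object $\rho$ to its square which is \emph{ambidextrous}: splitting $\rho$
twice by elements of $K$ gives the same space of arrows whether the second
splitting is made on the left or on the right. Their main result, Theorem 6.13
of \cite{DPR}, says that, under a non--degeneracy condition, the category
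generated by $K$ is the minimal category containing the regular representation
of a multiplicative unitary.\smallskip

The proof in \cite{DPR} completes a subcategory to a $W^*$--category carrying
two commuting shifts. It then analyses such shifts through their natural
transformations, translates the pentagon equation into identities between
them, and obtains the embedding from a further shift. None of this is needed
for our proof, Thm.~3.3. We let an arrow $X$ act on the spaces
$(\rho,\rho^{n+1})$ by composition with $X\times1_\rho$, and we identify these
spaces with the tensor powers of $K$ by tensoring on the \emph{other} side. The
interchange law then says that the action preserves tensor products. Applying
the action to the equation that defines the unitary gives the pentagon equation.
The only fact about $C^*$--algebras needed is that injective
$^*$--homomorphisms are isometric.\smallskip

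The action itself is due to \cite{DPR}. It occurs in their Theorem 4.9 as a
$^*$--functor, and in other coordinates it is their shift $G_{V^*}$. Our
contribution is the choice of coordinates and the direct argument that this
permits. Several related ideas should be acknowledged. Embedding functors are
built from absorbing monoids by Deligne \cite{De} and by M\"uger and Tuset
\cite{MT}, and from algebra objects of depth two in finite tensor categories by
Ghosh and Palcoux \cite{GP}; no monoid is given in our setting. Davydov
\cite{Da} reads solutions of the pentagon equation as associativity
constraints. Pinzari and Roberts \cite{PR}, followed by Meyer and Roy
\cite{MR}, derive that equation from naturality, and our derivation is in the
same spirit. They start, however, from a coherent family of absorbing
unitaries for all objects, which is not among our data. We know of no proof of
the theorem other than that of \cite{DPR}.\smallskip

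Section 2 sets out the hypotheses and the model categories, and Section 3
proves the duality theorem. The remainder is not needed for that proof.
Section 4 deduces the version for $C^*$--algebras, Theorem 6.11 of \cite{DPR}.
The appendix settles a point about the definition of ambidexterity.\smallskip

Tensor categories are taken to be strict, with $\circ$ for composition,
$\times$ for the tensor product and $(\rho,\sigma)$ for the arrows from $\rho$
to $\sigma$. Tensor products of Hilbert spaces are associated in the canonical
way, and inner products are linear in the second variable. Following Baaj and
Skandalis \cite{BS}, a unitary $V$ on $K\otimes K$ is \emph{multiplicative} if
it satisfies the pentagon equation
$$V_{12}V_{13}V_{23}=V_{23}V_{12}.$$
It is then a representation of itself on $K$, the regular representation, whose
tensor square is $V\times V=V_{13}V_{23}$. An operator $T:K\to K\otimes K$
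belongs to $(V,V\times V)$ when $(T\otimes1)V=V_{13}V_{23}(T\otimes1)$. Two
multiplicative unitaries are \emph{equivalent} if they are conjugate under
$U\otimes U$ for a unitary $U$.

\section{Preliminaries on Ambidextrous Hilbert Spaces}

Let $\cT$ be a tensor $C^*$--category with objects $\rho^n$,
$n\in{\mathbb N}_0$, and write $1_n$ for the identity of $\rho^n$. A
\emph{Hilbert space} in $(\rho,\rho^2)$ is a non--zero closed subspace $K$ such
that $\psi^*\circ\varphi$ is a scalar $\langle\psi,\varphi\rangle1_\rho$ for
all $\psi,\varphi\in K$. The formulae
$$L(\psi\otimes\varphi):=(\psi\times1_\rho)\circ\varphi,\qquad
R(\psi\otimes\varphi):=(1_\rho\times\varphi)\circ\psi$$
preserve inner products and so define isometries $L$ and $R$ of $K\otimes K$
into $(\rho,\rho^3)$. The duality theorem has three hypotheses.

\begin{description}
\item{(A)} $K$ is \emph{ambidextrous}: $L$ and $R$ have the same range. The
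\emph{associated unitary} $V$ on $K\otimes K$ is then defined by $LV=R$.
\item{(G)} $K$ \emph{generates} $\cT$: every arrow is a norm limit of linear
combinations of identities and composites of the \emph{elementary} arrows
$1_a\times S\times1_b$, where $S\in K\cup K^*$.
\item{(Z)} Each $K\times1_m$ has \emph{zero left annihilator}: if
$X\circ(\psi\times1_m)=0$ for all $\psi\in K$, then $X=0$.
\end{description}

Condition (A) is condition d) in Lemma 4.11 of \cite{DPR}, and $V$ is the
unitary of their Theorem 4.12. Under (G), the only arrows with source or target
$\rho^0$ are zero arrows and multiples of $1_0$.\smallskip

We turn to the models. Given a Hilbert space $K\neq0$ and any unitary $V$ on
$K\otimes K$, define $\hat\psi:K\to K\otimes K$ for $\psi\in K$ by
$$\hat\psi\,\chi:=V^*(\psi\otimes\chi).$$
These operators form a Hilbert space of arrows $\hat K$, a copy of $K$. Let
$\cS_V$ be the tensor $C^*$--category of operators between tensor powers of $K$
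generated by $\hat K$, and let $\hat L$ and $\hat R$ be the corresponding
isometries on $K\otimes K$.

\stmt{2.1 Lemma}{The following are equivalent:
{\rm a)} $V$ is multiplicative; {\rm b)} $\hat LV=\hat R$;
{\rm c)} $(\hat\psi\otimes1)V=V_{13}V_{23}(\hat\psi\otimes1)$ for all
$\psi\in K$.}

\pf For $\zeta\in K\otimes K$ and $\psi,\chi\in K$, the definitions give
$(\hat\psi\otimes1)\zeta=V_{12}^*(\psi\otimes\zeta)$ and
$$\hat L(\zeta)\chi=V_{12}^*V_{23}^*(\zeta\otimes\chi),\qquad
\hat R(\zeta)\chi=V_{23}^*V_{13}^*(\zeta\otimes\chi).$$
So b) reads $V_{12}^*V_{23}^*V_{12}=V_{23}^*V_{13}^*$ and c) reads
$V_{12}^*V_{23}=V_{13}V_{23}V_{12}^*$. Each is a rearrangement of the pentagon
equation.\eop

Suppose that $V$ is multiplicative. By c), $\cS_V$ is the smallest tensor
$C^*$--category of representations of $V$ containing the regular representation
and the intertwiners $\hat K$. This is the minimal model of \cite{DPR}. By b)
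it satisfies (A), with associated unitary $V$. It satisfies (G) by definition,
and (Z) because the ranges of the $\hat\psi$ span a dense subspace of
$K\otimes K$. The three hypotheses are thus necessary.

\section{Duality for Tensor Categories}

Let $\cT$ and $K$ satisfy (A), (G) and (Z), and put $H_n:=(\rho,\rho^{n+1})$.
For $\xi\in H_m$, $\eta\in H_n$ and $X\in(\rho^m,\rho^{m'})$ set
$$\xi\cdot\eta:=(1_m\times\eta)\circ\xi\in H_{m+n},\qquad
\Phi(X)\xi:=(X\times1_\rho)\circ\xi\in H_{m'}.$$
The product is associative with unit $1_\rho$. For
$Z\in(\rho^{n+1},\rho^{n'+1})$ we have
$$(X\times Z)\circ(\xi\cdot\eta)=(\Phi(X)\xi)\cdot(Z\circ\eta),\eqno(1)$$
since by the interchange law both sides equal $(X\times(Z\circ\eta))\circ\xi$.

The identity
$(\xi\cdot\eta)^*\circ(\xi'\cdot\eta')
=\xi^*\circ(1_m\times(\eta^*\circ\eta'))\circ\xi'$
shows inductively that
$\psi_1\otimes\dots\otimes\psi_n\mapsto\psi_1\cdot\ldots\cdot\psi_n$ preserves
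inner products. We use this map to identify $K^{\otimes n}$ with a closed
subspace $K^n$ of $H_n$, where $K^0={\mathbb C}1_\rho$. On these subspaces the
product is the tensor product of vectors. In particular $R$ is the inclusion of
$K^2$ in $H_2$, so that $L=RV^*$ becomes
$$\Phi(\psi)\varphi=V^*(\psi\otimes\varphi),\qquad\psi,\varphi\in K.\eqno(2)$$

\stmt{3.1 Lemma}{$H_n=K^n$ for all $n$.}

\pf In view of (G), and as $1_\rho\in K^0$, it is enough to show that composing
on the left with an elementary arrow $1_a\times S\times1_b$ preserves
$\bigcup_nK^n$. By (1) with $X=1_a$ we may suppose that $a=0$. For $b=0$ we
have $\psi\circ K^0\subset K^1$ and $\psi^*\circ K^1\subset K^0$. For $b\geq1$,
(1) with $X=S$ and $Z=1_b$ reduces the claim to
$$\Phi(\psi)K^1\subset K^2,\qquad\Phi(\psi^*)K^2\subset K^1.$$
The first inclusion follows from (2). For the second, $K^2$ is by (A) the
closed span of the arrows $(\varphi\times1_\rho)\circ\chi$ with
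$\varphi,\chi\in K$, and $\Phi(\psi^*)$ sends such an arrow to
$\langle\psi,\varphi\rangle\chi$.\eop

\stmt{3.2 Lemma}{An arrow $X$ with source $\rho^{m+1}$ and $X\circ H_m=0$ is
zero.}

\pf For $m=0$, note that $1_\rho\in H_0$. For $m\geq1$, each
$X\circ(\psi\times1_{m-1})$ annihilates $H_{m-1}$ and hence vanishes by
induction. Now apply (Z).\eop

\stmt{3.3 Theorem}{Let $\cT$ be a tensor $C^*$--category whose objects are the
powers of $\rho$, generated by an ambidextrous Hilbert space
$K\subset(\rho,\rho^2)$ such that every $K\times1_m$ has zero left annihilator.
Then the associated unitary $V$ is multiplicative, and $\Phi$ is an isomorphism
of tensor $C^*$--categories from $\cT$ onto $\cS_V$ taking $\psi\in K$ to
$\hat\psi$.}

\pf By Lemma 3.1, $\Phi(X)$ is a bounded operator between tensor powers of $K$.
Clearly $\Phi$ is a linear, contractive functor. It preserves adjoints because
$\langle\eta,\Phi(X)\xi\rangle1_\rho=\eta^*\circ(X\times1_\rho)\circ\xi$.
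Taking $Z=Y\times1_\rho$ in (1) gives
$$\Phi(X\times Y)=\Phi(X)\otimes\Phi(Y),$$
and (2) says that $\Phi(\psi)=\hat\psi$. Hence $\Phi L=\hat L$ and
$\Phi R=\hat R$. Applying $\Phi$ to $LV=R$ we get $\hat LV=\hat R$, so $V$ is
multiplicative by Lemma 2.1.

Suppose that $X\in(\rho^{m+1},\rho^{n+1})$ and $\Phi(X)=0$. For $\xi\in H_m$,
the arrow $\eta:=X\circ\xi$ lies in $K^n$ and $\Phi(\eta)=0$. Thus
$\|\eta\|^21_K=\Phi(\eta^*\circ\eta)=0$, and $X=0$ by Lemma 3.2. Since also
$\Phi(1_0)\neq0$, the functor $\Phi$ is faithful, and hence isometric by the
$C^*$--identity. Its image is therefore closed, so by (G) it is the tensor
$C^*$--category generated by $\Phi(K)=\hat K$. This is $\cS_V$.\eop

An isomorphism of pairs $(\cT,K)$ restricts to a unitary on $K$ compatible with
$L$ and $R$, so it yields an equivalence of the associated unitaries.
Conversely, equivalent multiplicative unitaries have isomorphic models. Thus
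$V\mapsto(\cS_V,\hat K)$ is a bijection from equivalence classes of
multiplicative unitaries to isomorphism classes of pairs satisfying (A), (G)
and (Z).

\section{Duality for Endomorphisms}

Let $\cO_K$ be the extended Cuntz algebra \cite{CDPR}. It is a unital
$C^*$--algebra containing the bounded operators between tensor powers of $K$,
with their composition and adjoints, where $T\otimes1_K$ is identified with
$T$. It has an endomorphism acting as $T\mapsto1_K\otimes T$. For a
multiplicative unitary $V$, the model system $(\cA_V,\sigma_V)$ of \cite{DPR}
is the smallest $C^*$--subalgebra containing $\hat K$ and stable under this
endomorphism, together with the restricted endomorphism. Equivalently, $\cA_V$
is generated by the arrows of $\cS_V$.\smallskip

For $\cT$ as in Theorem 3.3, let $\cB$ be the universal $C^*$--algebra
generated by the arrows of $\cT$, where linear operations, composition and
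adjoints are preserved, $X\times1_\rho$ is identified with $X$, and $1_\rho$ is
the unit (compare \cite{DR}). It exists because any such representation of the
arrows is contractive, and it is non--zero because $\Phi$ maps it onto $\cA_V$.
Finite sums of arrows form a dense $^*$--subalgebra. The next proof is Cuntz's
argument \cite{Cu}, applied with the help of Lemmas 3.1 and 3.2.

\stmt{4.1 Lemma}{If $\dim K\geq2$, then $\cB$ is simple.}

\pf By universality the circle acts continuously on $\cB$, with $z$ multiplying
$(\rho^m,\rho^n)$ by $z^{n-m}$. Averaging gives a contraction $E$ that is
faithful on positive elements. A non--zero closed ideal therefore contains some
$Y$ with $\|E(Y)\|=1$. Choose $n\geq d\geq1$ and
$$X=\sum_{|k|\leq d}X_k,\qquad X_k\in(\rho^{n+1},\rho^{n+k+1}),\qquad
\|X-Y\|<\tfrac12.$$
Then $X_0=E(X)$ has norm $>\frac12$ in $\cB$, and hence in $\cT$. By Lemmas 3.1
and 3.2, composition represents the $C^*$--algebra $(\rho^{n+1},\rho^{n+1})$
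faithfully, hence isometrically, on $K^n$. So there are unit vectors
$\xi,\eta\in K^n$ with $\eta^*X_0\xi=\lambda1$ and $|\lambda|>\frac12$.

For $1\leq k\leq d$, both $\eta^*X_k\xi$ and $(\eta^*X_{-k}\xi)^*$ lie in the
image of $H_k=K^k$. Take orthonormal $\psi,\varphi\in K$ and consider the
isometry $w:=\psi^d\varphi$ in $\cB$. If $\zeta\in K^k$, then $(\psi^k)^*\zeta$
is a scalar $c$, so that $w^*\zeta w=c\,\varphi^*\psi^k\varphi=0$. It follows
that $(\eta w)^*X(\xi w)=\lambda1$. The element $(\eta w)^*Y(\xi w)$ of the
ideal is within $\frac12$ of $\lambda1$ and is thus invertible.\eop

Square brackets will denote closed linear spans. A multiplicative unitary is
\emph{regular} \cite{BS} if the slices $({\rm id}\otimes\omega)(\vartheta V)$,
with $\vartheta$ the flip and $\omega$ a normal functional, have the compact
operators as their closed span.

\stmt{4.2 Theorem}{Let $\sigma$ be a unital endomorphism of a unital
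$C^*$--algebra $\cA$, and let $K$ be a Hilbert space in $\cA$ with
$\dim K\geq2$. Suppose that
\begin{description}
\item{\rm a)} $K$ has zero left annihilator, and $\cA$ is the smallest
$\sigma$--stable $C^*$--subalgebra containing $K$;
\item{\rm b)} $\psi\sigma(A)=\sigma^2(A)\psi$ for $\psi\in K$ and $A\in\cA$;
\item{\rm c)} either $[K^*\sigma(K)]=[KK^*]$ or $[\sigma(K)K]=[KK]$.
\end{description}
Then $\cA$ is simple, and $(\cA,\sigma,K)$ is isomorphic to
$(\cA_V,\sigma_V,\hat K)$ for a multiplicative unitary $V$, unique up to
equivalence. The first equality in {\rm c)} implies the second, and it holds if
and only if $V$ is regular.}

\pf Assume the first equality and put
$C:=[KK^*]=[K^*\sigma(K)]=[\sigma(K)^*K]$. Then $[CK]=K$, and b) gives
$$[\sigma(C)K]=[\sigma(K)^*\sigma^2(K)K]=[\sigma(K)^*K\sigma(K)]
=[KK^*\sigma(K)]=[KC].$$
The second equality follows:
$$[\sigma(K)K]=[\sigma(K)CK]=[\sigma(K)\sigma(K)^*KK]=[\sigma(C)KK]=[KCK]=[KK].$$

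The spaces $\{X\in\cA:X\sigma^m(A)=\sigma^n(A)X,\ A\in\cA\}$ are the arrow
spaces $(\rho^m,\rho^n)$ of a tensor $C^*$--category in which
$X\times1_\rho=X$ and $1_\rho\times X=\sigma(X)$. By b),
$K\subset(\rho,\rho^2)$; let $\cT$ be the tensor $C^*$--subcategory it
generates. Here $L(\psi\otimes\varphi)=\psi\varphi$ and
$R(\psi\otimes\varphi)=\sigma(\varphi)\psi$, so c) gives (A), while a) gives
(Z). Theorem 3.3 provides $V$ and $\Phi$.

The maps $X\mapsto X$ and $X\mapsto\Phi(X)$ induce surjections of $\cB$ onto
$\cA$ and $\cA_V$, and both are isomorphisms by Lemma 4.1. So $\cA$ is simple
and $\Phi$ extends to an isomorphism $\cA\to\cA_V$. This takes $K$ to $\hat K$,
and it takes $\sigma$ to $\sigma_V$ because
$\Phi(1_\rho\times X)=1_K\otimes\Phi(X)$. The triple determines $L^{-1}R$,
which for a model is $V$ by Lemma 2.1. This proves uniqueness.

Finally, by Lemmas 3.1 and 3.2, the algebra $(\rho^2,\rho^2)$ of $\cT$ acts
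isometrically on $K$ by left multiplication. It contains $[KK^*]$, which acts
as the compact operators. It also contains $\varphi^*\sigma(\psi)$ for
$\varphi,\psi\in K$, and
$$\langle\chi',\varphi^*\sigma(\psi)\chi\rangle
=\langle L(\varphi\otimes\chi'),R(\chi\otimes\psi)\rangle
=\langle\chi'\otimes\varphi,\vartheta V(\chi\otimes\psi)\rangle .$$
Thus $[K^*\sigma(K)]$ acts as the closed span of the slices of $\vartheta V$,
which proves the last assertion.\eop

\noindent{\bf Remark.} With the first equality in c), this is Theorem 6.11 of
\cite{DPR} without their further hypothesis $(\sigma,\sigma)K=K$. The
restriction $\dim K\geq2$ is tacit there and cannot be dropped, as
$C({\mathbb T})$ with $\sigma={\rm id}$ and $K={\mathbb C}z$ shows. With the
second equality we obtain their Theorem 6.12, except that they write the
inclusion $\sigma(K)K\subset[KK]$. We prove it only with equality, for the
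reason explained in the appendix.

\section{Appendix. Inclusion and Equality}

Lemma 4.11 of \cite{DPR} lists (A) as equivalent to the condition that the
range of $R$ be contained in that of $L$. The inclusion makes $L^{-1}R$ an
isometry, but this isometry need not be unitary. Since every model satisfies
(A), the following example shows that the duality theorem would be false with
the weaker reading.

\stmt{A.1 Proposition}{There is a pair $(\cT,K)$ satisfying {\rm (G)} and
{\rm (Z)} for which the range of $R$ is a proper subspace of the range of $L$.}

\pf Take $\rho=\ell^2({\mathbb Z})$ and define
$\psi_se_t:=e_s\otimes e_{t-s}$ for integers $s\geq0$. These isometries are an
orthonormal basis of a Hilbert space $K$; let $\cT$ be the category of
operators it generates. Since
$$(1_\rho\times\psi_s)\circ\psi_t=(\psi_t\times1_\rho)\circ\psi_{t+s},$$
the range of $R$ lies in that of $L$ and is orthogonal to
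$(\psi_1\times1_\rho)\circ\psi_0$.

To check (Z), write $f_p$ for $e_{t_1}\otimes\dots\otimes e_{t_n}$, where
$p=(p_1,\dots,p_n)$ is the sequence of partial sums of the $t_i$, and put
$p_0:=0$. The arrow $1_a\times\psi_s\times1_b$ inserts $p_a+s$ after $p_a$. Its
adjoint deletes $p_{a+1}$ if $p_{a+1}=p_a+s$, and gives zero otherwise. Let
$p+N:=(p_1+N,\dots,p_n+N)$. We claim that
$$\langle f_p,Yf_p\rangle=\lim_{N\to\infty}\langle f_{p+N},Yf_{p+N}\rangle,
\qquad p_1<0,\quad Y\in(\rho^n,\rho^n).$$

By linearity and continuity we may take $Y$ to be a composite of insertions and
deletions. Let $M$ be the sum of the indices $s$ of its factors. Apply the
factors in turn to $f_{p+N}$, where $N=0$ or $N>M-p_1$, and mark the entry
$p_1+N$. At every stage the entries to the left of the mark are independent of
$N$ and lie in $[0,M]$, while each remaining entry is $N$ plus a constant. An
attempt to delete the marked entry gives zero, since $p_1+N\notin[0,M]$.
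Whether any other deletion succeeds does not depend on $N$. So either
$Yf_{p+N}=0$ for all these $N$, or $Yf_{p+N}=f_{(h,\,q+N)}$ with $h$ and $q$
independent of $N$ and the entries of $h$ in $[0,M]$. The latter vector equals
$f_{p+N}$ exactly when $h$ is empty and $q=p$. This proves the claim.

If $X\circ(\psi_s\times1_m)=0$ for all $s\geq0$, then $Xf_p=0$ whenever
$p_1\geq0$. The claim for $Y=X^*\circ X$ extends this to $p_1<0$, so
$X=0$.\eop

\begin{thebibliography}{99}

\bibitem{BS} S.~Baaj, G.~Skandalis, Unitaires multiplicatifs et dualit\'e pour
les produits crois\'es de $C^*$--alg\`ebres, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\
(4) {\bf 26} (1993), 425--488.

\bibitem{CDPR} T.~Ceccherini, S.~Doplicher, C.~Pinzari, J.E.~Roberts, A
generalization of the Cuntz algebras and model actions, J.\ Funct.\ Anal.\
{\bf 125} (1994), 416--437.

\bibitem{Cu} J.~Cuntz, Simple $C^*$--algebras generated by isometries, Commun.\
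Math.\ Phys.\ {\bf 57} (1977), 173--185.

\bibitem{Da} A.~Davydov, Pentagon equation and matrix bialgebras,
arXiv:math/0001095.

\bibitem{De} P.~Deligne, Cat\'egories tannakiennes, in: The Grothendieck
Festschrift, Vol.~II, Birkh\"auser, 1990, 111--195.

\bibitem{DPR} S.~Doplicher, C.~Pinzari, J.E.~Roberts, An algebraic duality
theory for multiplicative unitaries, arXiv:math/0001096. Statement numbers
refer to the arXiv version.

\bibitem{DR} S.~Doplicher, J.E.~Roberts, A new duality theory for compact
groups, Invent.\ Math.\ {\bf 98} (1989), 157--218.

\bibitem{GP} M.~Ghosh, S.~Palcoux, Depth two and fiber functors,
arXiv:2611.35477.

\bibitem{MR} R.~Meyer, S.~Roy, Braided multiplicative unitaries as regular
objects, arXiv:1701.00020.

\bibitem{MT} M.~M\"uger, L.~Tuset, Monoids, embedding functors and quantum
groups, arXiv:math/0604065.

\bibitem{PR} C.~Pinzari, J.E.~Roberts, Regular objects, multiplicative
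unitaries and conjugation, arXiv:math/0203051.

\bibitem{W} S.L.~Woronowicz, Tannaka--Krein duality for compact matrix
pseudogroups. Twisted $SU(N)$ groups, Invent.\ Math.\ {\bf 93} (1988), 35--76.

\end{thebibliography}

\end{document}
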